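# Testing for changes in regression with an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximally selected likelihood ratio test for a break in a linear regression with arbitrary exogenous regressors. Its null distribution is controlled by a single number, the logarithm of a ratio of four determinants. For normal errors, this number yields critical values that are valid for every design, dimension and sample size. In fixed dimension, we obtain a universal extreme value limit, together with conditions on the design that are necessary and sufficient for it. The limit extends to martingale difference errors and covers stationary, polynomial, power and integrated regressors. We also determine the exact detection boundary for arbitrary designs.

*Keywords:* change-point analysis; Darling–Erdős theorem; nonstationary regressors; Ornstein–Uhlenbeck process; relative entropy

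## 1. Introduction

Whether regression coefficients remain constant over a sample is one of the oldest questions of change-point analysis. We study it in the linear model

$$y_i=x_i^T\beta_i+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$

The regressors $x_i\in\mathbb R^d$ may depend on $n$ in any way. They are either deterministic or independent of the errors, in which case we condition on them. The hypotheses are

$$H_0:\ \beta_1=\dots=\beta_n;$$
$$H_A:\ \beta_i=\beta_0\ (i\le k^*)\quad\text{and}\quad \beta_i=\beta_A\ne\beta_0\ (i>k^*)\quad\text{for an unknown }k^*.$$

Quandt (1960) proposed to maximize the likelihood ratio over $k^*$. The null distribution of the resulting statistic $T_n$ depends on the design, and it has been found for one class of designs at a time. Building on Darling and Erdős (1956), Yao and Davis (1986) treated the location model, and Horváth (1995) treated regressors with asymptotically stationary second moments; see also Csörgő and Horváth (1997). Albin and Jarušková (2003) dealt with linear trends. Aue, Horváth, Hušková and Kokoszka (2008), whose paper is our starting point, reached polynomial trends by means of Legendre polynomials. Aue, Horváth and Hušková (2012) extended this to smooth trends.

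If the ends of the sample are trimmed, the limit for stationary regressors is that of Andrews (1993). Hansen (2000) showed that it changes for nonstationary regressors and proposed a bootstrap. For a given design, Worsley (1983) obtained a Bonferroni bound, and Kim and Siegmund (1989) derived tail approximations in simple regression. Maximal inequalities for self-normalized vector martingales, such as those of Abbasi-Yadkori *et al.* (2011) and Whitehouse *et al.* (2023), even allow adaptive designs. Their thresholds, however, grow linearly in a log determinant or a log condition number. For polynomial trends this is of order $\log n$, whereas $T_n$ is of order $\log\log n$.

We treat all designs at once. To each design we attach an explicit *length* $L_n$, and we study the approximation

$$P\{T_n\le u\}\approx\exp\{-L_nf_{d+2}(u)\}, \tag{1.2}$$

where $f_m$ is the $\chi^2_m$ density. A version of (1.2) holds as an exact inequality for every design. For fixed $d$, we characterize the designs for which (1.2) gives the limit distribution. The proofs use neither Pickands constants nor any asymptotic form of the design matrices.

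Section 2 contains the assumptions and the main results, and Section 3 applies them. In Section 4, we represent $T_n$ by a degenerate diffusion and bound its crossing probabilities. The proofs are completed in Section 5.

## 2. Model assumptions and results

Let $\hat\beta_n$ be the least squares estimator from the whole sample, let $n\hat\sigma_n^2$ be the residual sum of squares, and set

$$C_k=\sum_{i\le k}x_ix_i^T,\qquad \tilde C_k=\sum_{i>k}x_ix_i^T,\qquad S_k=\sum_{i\le k}x_i(y_i-x_i^T\hat\beta_n).$$

Fix any $k_0\le k_1$ such that $C_{k_0}$ and $\tilde C_{k_1}$ are nonsingular. Trimming is thus allowed but not required. For independent $N(0,\sigma^2)$ errors, which we call *normal errors*, twice the maximal log likelihood ratio is

$$T_n=\frac1{\sigma^2}\max_{k_0\le k\le k_1}S_k^TC_k^{-1}C_n\tilde C_k^{-1}S_k \tag{2.1}$$

if $\sigma$ is known, and $\hat T_n=-n\log\{1-\sigma^2T_n/(n\hat\sigma_n^2)\}$ otherwise.

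We measure time by

$$t_k=\log\frac{\det C_k\,\det\tilde C_{k_0}}{\det C_{k_0}\det\tilde C_k},\qquad L_n=t_{k_1}. \tag{2.2}$$

For $k_0<k\le k_1$, the interval $(t_{k-1},t_k]$ is called a *step*. Its length is

$$\delta_k=-\log(1-h_k)-\log(1-\tilde h_k),$$

where $h_k=x_k^TC_k^{-1}x_k$ and $\tilde h_k=x_k^T\tilde C_{k-1}^{-1}x_k$ are the forward and backward leverages of the $k$th observation.

Let $\lambda=\lambda_d(u)$ be the smallest positive root of ${}_1F_1(-\lambda;d/2;u/2)=0$, where ${}_1F_1$ is Kummer's function. This root is familiar from the stationary case (DeLong (1981)). Put

$$g(r)={}_1F_1(-\lambda;d/2;r/2)\,1\{r\le u\},\qquad \kappa_d(u)=\int_0^u\bar g^2\log(\bar g^2)\,f_d\,dr, \tag{2.3}$$

where $\bar g=g/(\int g^2f_d)^{1/2}$. None of these quantities depends on the design.

**Theorem 2.1.** *If the errors are normal, then, under $H_0$, for every design and all $n$, $d$ and $u>0$,*

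$$P\{T_n\le u\}\ \ge\ \exp\Big\{-\frac{L_n}d\lambda_d(u)-\kappa_d(u)\Big\}\ \ge\ \exp\Big\{-\Big(\frac{L_n}d+4\Big)\lambda_d(u)\Big\}. \tag{2.4}$$

*Conversely, for all $d$ and $L>0$, there are designs with $L_n\to L$ and $\limsup P\{T_n\le u\}\le\exp\{-L\lambda_d(u)/d\}$ for all $u>0$.*

The least favorable null distribution among designs of a given length is therefore determined, in every dimension, up to the additive constant 4.

From now on, $d$ is fixed. Let

$$V_k=\tilde C_k^{-1}-C_n^{-1},\qquad D_k=\min\{t_m-t_k:\ k<m\le k_1,\ V_m\ge2V_k\},$$

with $\min\emptyset=\infty$. Matrices are compared in the positive semidefinite order. The relation $V_m\ge2V_k$ says that no squared canonical correlation between $S_k$ and $S_m$ exceeds $1/2$. Define

$$u(L,x)=x+2\log L+d\log\log L-2\log\{d\,\Gamma(d/2)\}.$$

**Theorem 2.2.** *Let the errors be normal and let $L_n\to\infty$. Then, under $H_0$,*

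$$\lim_{n\to\infty}P\{T_n\le u(L_n,x)\}=\exp(-e^{-x/2})\qquad\text{for all }x \tag{2.5}$$

*if and only if, for every $\theta>0$,*

$$\sum_k\delta_k\,1\{\delta_k>\theta/\log L_n\}=o(L_n), \tag{2.6}$$

$$\sum_k\delta_k\,1\{D_k>L_n^\theta\}=o(L_n). \tag{2.7}$$

Condition (2.6) is of Lindeberg type: observations of high leverage carry a negligible part of the length. It fails for $x_i=2^i$. Condition (2.7) says that, over most of the length, information is renewed in every direction. It fails for $x_i=(1,1\{i=1\text{ or }i=n\})^T$. Even when the conditions fail, the proof shows that the critical values in (2.5) are asymptotically valid, although they may be conservative.

Normality can be dropped under uniform versions of the two conditions. We assume that, for a filtration $\{\mathcal F_i\}$ to which the errors are adapted and some $\nu\in(2,3]$,

$$E(\varepsilon_i\mid\mathcal F_{i-1})=0,\qquad E(\varepsilon_i^2\mid\mathcal F_{i-1})=\sigma^2,\qquad\sup_iE|\varepsilon_i|^\nu<\infty. \tag{2.8}$$

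Of the design we require that

$$\sum_k\min(\delta_k,1)^q=O(1)\qquad\text{for some }q\in(1,\nu/2), \tag{2.9}$$

and that, for every $\theta>0$ and all large $n$,

$$\max_k\delta_k\le L_n^\theta,\qquad V_m\ge2V_k\ \text{ whenever }\ t_m-t_k\ge L_n^\theta. \tag{2.10}$$

**Theorem 2.3.** *If $L_n\to\infty$ and (2.8)–(2.10) hold, then, under $H_0$, both $T_n$ and $\hat T_n$ satisfy (2.5).*

The last theorem concerns power and needs none of (2.6), (2.7), (2.9) and (2.10). The strength of a change at $k^*\in[k_0,k_1]$ is its noncentrality

$$\Delta=\sigma^{-2}(\beta_A-\beta_0)^T(C_{k^*}^{-1}+\tilde C_{k^*}^{-1})^{-1}(\beta_A-\beta_0).$$

Let $K_n=\sum_k\min(\delta_k,1)$. Under (2.6), $K_n\sim L_n$.

**Theorem 2.4.** *Let the errors be normal, let $K_n\to\infty$ and let $0<\eta<1$.*

(i) *Under $H_0$, $T_n/(2\log K_n)\to1$ in probability.*

(ii) *The power of the test $T_n>(2+\eta)\log K_n$ tends to one, uniformly over changes with $\Delta\ge(2+2\eta)\log K_n$.*

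(iii) *For every sequence of level $\alpha$ tests, the infimum of the power over changes with $\Delta\ge(2-\eta)\log K_n$ is at most $\alpha+o(1)$.*

For the location model, the constant 2 is known; see Verzelen *et al.* (2023). Our results do not cover lagged responses among the regressors, and only Theorem 2.1 allows $d$ to grow.

## 3. Application to finite samples and particular designs

To use Theorem 2.1, compute the four determinants in $L_n$ and choose $u$ so that

$$\alpha(u):=1-\exp\{-L_n\lambda_d(u)/d-\kappa_d(u)\}\le\alpha.$$

With normal errors, the test $T_n>u$ then has level $\alpha$. Little is lost by this guarantee. For example, $\lambda_1(9)\approx0.0120$ and $\kappa_1(9)\approx0.009$. So 9 is a valid 5% critical value for every design with one regressor and $L_n\le2\log(17/3)$. This length corresponds to 15% trimming of a stationary design, for which Andrews (1993) tabulated the asymptotic value 8.85.

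For unknown $\sigma$, note that $\hat T_n$ depends only on the direction of the residual vector and is thus independent of $\hat\sigma_n^2$. Consequently,

$$P\{\hat T_n>-n\log(1-b)\}\le\inf_{u>0}\frac{\alpha(u)}{P\{\chi^2_{n-d}>u/b\}},\qquad 0<b<1.$$

In large samples, Theorem 2.3 reduces the search for a limit law to the evaluation of a determinant.

**Corollary 3.1.** *Let (2.8) hold, let the regressors be independent of the errors and let $[k_0,k_1]$ be the largest admissible range. Then, under $H_0$,*

$$P\Big\{\hat T_n\le x+2\log\log n+d\log\log\log n-2\log\frac{d\,\Gamma(d/2)}{c_*}\Big\}\to\exp(-e^{-x/2}),$$

*and the same is true for $T_n$, in each of the following cases.*

(a) *The sequence $\{x_i\}$ is stationary and ergodic, has a finite moment of order greater than two, and $Ex_1x_1^T$ is nonsingular. Here $c_*=2d$.*

(b) *$x_i=(i^{\rho_1},\dots,i^{\rho_d})^T$ with distinct $\rho_j>-1/2$. Here $c_*=d^2+d+2\sum_j\rho_j$.*

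(c) *$x_i=(1,i,\dots,i^p,B_1(i),\dots,B_r(i))^T$, where $p\ge0$ and the $B_j$ are independent fractional Brownian motions with Hurst indices $H_j\in(0,1)$. Here $c_*=2(p+1)^2+2\sum_j(2H_j+1)$.*

With $H_j=1/2$, case (c) is a cointegrating regression on exogenous Gaussian random walks. We know of no earlier extreme value limit for $T_n$ in case (c).

**Remark 3.1.** For polynomial regression, $d=p+1$ and $c_*=2d^2$. If the limit is written as $\exp(-2e^{-x/2})$, the constant in the centering becomes $-2\log\{\Gamma(d/2)/d\}$. Theorem 2.2 of Aue *et al.* (2008) has an additional factor $2^{d/2}$ inside this logarithm, which should be deleted. For $p=0$, our constant agrees with that of Yao and Davis (1986).

## 4. Representation of the test statistic

In this section, $H_0$ holds and the errors are normal. From here on, we take $\sigma=1$ and write $L=L_n$ and $f=f_d$. We denote the $\chi_d^2$ distribution function by $F$, the standard normal law on $\mathbb R^d$ by $\gamma$, and the operator norm by $\|\cdot\|$. The positive constants $c$ and $C$ may change from line to line.

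**Lemma 4.1.** *There are deterministic unit vectors $a_t$, constant on each step, and, on an enlarged probability space, a Gaussian Markov process $\{Z_t:0\le t\le L\}$ such that*

$$dZ_t=-\tfrac12a_ta_t^TZ_t\,dt+a_t\,dW_t,\qquad Z_t\sim\gamma,\qquad T_n=\max_k|Z_{t_k}|^2, \tag{4.1}$$

*where $W$ is a scalar Brownian motion. For $s\le t$, the matrix $A(s,t)=EZ_tZ_s^T$ solves*

$$\partial_tA=-\tfrac12a_ta_t^TA,\qquad A(s,s)=I_d. \tag{4.2}$$

*Moreover, there is a nondecreasing matrix function $V(t)$ with $V(t_k)=V_k$ such that $\|A(s,t)\|^2\le1/2$ if and only if $V(t)\ge2V(s)$.*

**Proof.** Let

$$M_k=-\tilde C_k^{-1}S_k=\tilde C_k^{-1}\sum_{i>k}x_i\varepsilon_i-C_n^{-1}\sum_{i\le n}x_i\varepsilon_i.$$

Direct calculation gives $EM_jM_k^T=V_j$ for $j\le k$, so $\{M_k\}$ has independent increments. Since $V_k=\tilde C_k^{-1}C_kC_n^{-1}$, the quadratic form in (2.1) equals $M_k^TV_k^{-1}M_k$, and $\det V_k=e^{t_k}\det V_{k_0}$.

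The difference $V_k-V_{k-1}$ is positive semidefinite of rank at most one, and it vanishes if $\delta_k=0$. On a nonempty step, put

$$V(t)=V_{k-1}+\frac{e^{t-t_{k-1}}-1}{e^{\delta_k}-1}(V_k-V_{k-1}).$$

Then $\det V(t)=e^t\det V(0)$. Hence $V'=v_tv_t^T$ with $v_t^TV^{-1}v_t=1$, and the direction of $v_t$ is constant on each step. By inserting independent Brownian bridges, we extend $\{M_k\}$ to a process with $dM(t)=v_t\,dW_t$.

Let $U$ solve $U'=-\frac12UV'V^{-1}$ with $U(0)=V(0)^{-1/2}$. Differentiation shows that $UVU^T=I_d$, so $V^{-1}=U^TU$. Thus $a_t=U(t)v_t$ is a unit vector and $U'=-\frac12a_ta_t^TU$. If $v$ is the direction of $v_t$ on a step, then $(Uv)'$ is parallel to $Uv$, so $a_t$ is constant there. Now $Z_t=U(t)M(t)$ satisfies (4.1), and $A(s,t)=U(t)U(s)^{-1}$ satisfies (4.2). The last assertion follows from $AA^T=U(t)V(s)U(t)^T$. □

By (4.2), for $r\le s\le t$,

$$\begin{gathered}A(r,t)=A(s,t)A(r,s),\qquad\|A(s,t)\|\le1,\\ \|I_d-A(s,t)\|\le(t-s)/2,\qquad\det A(s,t)=e^{-(t-s)/2}.\end{gathered} \tag{4.3}$$

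We also record that $Z_{t_k}=\sum_ic_{k,i}\varepsilon_i$, where

$$c_{k,i}=-U(t_k)C_n^{-1}x_i\quad(i\le k),\qquad c_{k,i}=U(t_k)V_kx_i\quad(i>k). \tag{4.4}$$

Write $R_t=|Z_t|^2$ and $X_t=a_t^TZ_t$. During a step, $X$ is a scalar Ornstein–Uhlenbeck process and the components orthogonal to $a_t$ do not move.

The process $R$ is not Markov in general. We bound its crossing probabilities by a change of measure in the manner of Donsker and Varadhan (1975). For an interval $I\subset[0,L]$, set

$$G_I=\int_Ia_ta_t^T\,dt,\qquad\mathcal H_I(\psi)=\int\psi^2\log\psi^2\,d\gamma+\frac12\int\nabla\psi^TG_I\nabla\psi\,d\gamma.$$

Call $\psi$ *admissible* if it is smooth, positive, constant outside a compact set, and $\int\psi^2d\gamma=1$. For such $\psi$, let $P^\psi$ be the law on $I$ of the solution of (4.1) with the additional drift $a_ta_t^T\nabla\log\psi(Z_t)$ and initial law $\psi^2\gamma$.

**Lemma 4.2.** *Let $\psi$ be admissible. Under $P^\psi$, every $Z_t$ has law $\psi^2\gamma$. For every bounded path functional $Y$ and every $m>0$,*

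$$\log E\exp\Big\{Y-m\int_I1\{R_t>u\}dt\Big\}\ge E^\psi Y-m|I|\int_{|z|^2>u}\psi^2d\gamma-\mathcal H_I(\psi). \tag{4.5}$$

*If $\varphi\ge0$ is Lipschitz, vanishes for $|z|^2\ge u$ and satisfies $\int\varphi^2d\gamma=1$, then*

$$P\Big\{\sup_IR_t\le u\Big\}\ge\exp\{-\mathcal H_I(\varphi)\}. \tag{4.6}$$

**Proof.** On a step with direction $a$, the generator under $P^\psi$ is $(2\pi_\psi)^{-1}\partial_a(\pi_\psi\partial_a\,\cdot\,)$, where $\pi_\psi$ is the Lebesgue density of $\psi^2\gamma$. On each line parallel to $a$, this is a scalar diffusion with invariant density proportional to $\pi_\psi$. This gives the first claim.

By Girsanov's theorem, the relative entropy of $P^\psi$ with respect to $P$ is

$$\int\psi^2\log\psi^2d\gamma+\frac12\int_IE^\psi\big(a_t^T\nabla\log\psi(Z_t)\big)^2dt=\mathcal H_I(\psi).$$

So (4.5) is Jensen's inequality.

By mollifying $\varphi$, adding a small constant and normalizing, we get admissible $\psi_j$ with $\psi_j\to\varphi$ uniformly and $\nabla\psi_j\to\nabla\varphi$ in $L^2(\gamma)$. Take $Y=0$ in (4.5), let $j\to\infty$ and then $m\to\infty$. As $R$ is continuous, (4.6) follows. □

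Suppose that $\varphi$ is as in the lemma, except that $0\le\varphi\le1$ and $\int\varphi^2d\gamma=1-\zeta\ge1/2$. Normalizing it in (4.6) gives

$$P\Big\{\sup_IR_t>u\Big\}\le2\zeta+\frac1{2(1-\zeta)}\int\nabla\varphi^TG_I\nabla\varphi\,d\gamma. \tag{4.7}$$

By Kummer's equation, the function $g$ in (2.3) satisfies

$$2rg''+(d-r)g'=-\lambda g\quad\text{on }[0,u],\qquad g(0)=1,\quad g(u)=0. \tag{4.8}$$

Thus $g(|z|^2)$ is the positive Dirichlet eigenfunction of $-\frac12(\nabla^2-z\cdot\nabla)$ in the ball $|z|^2<u$. Its eigenvalue $\lambda$ is the minimum of $\frac12\int|\nabla\varphi|^2d\gamma$ over normalized $\varphi$ vanishing outside the ball. Since $(2rf)'=(d-r)f$, integration of (4.8) gives

$$-g'(r)=\frac{\lambda}{2rf(r)}\int_0^rgf\ \le\ \frac{\lambda F(r)}{2rf(r)}. \tag{4.9}$$

In particular, $0\le g\le1$.

**Lemma 4.3.** *Let $d$ be fixed and let $u\to\infty$. Then:*

(i) *$\lambda\sim uf(u)=d\,f_{d+2}(u)$;*

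(ii) *$-g'(u-y)\to e^{-y/2}/2$ and $g(u-y)\to1-e^{-y/2}$, uniformly for bounded $y>0$;*

(iii) *$1-\int g^2f\le2(1-\int gf)=O(u\lambda)$;*

(iv) *$P\{\sup_IR_t\ge u\}\le Cf(u)(1+u|I|)$ for all designs and all $I$, with $C=C(d)$.*

**Proof.** The function $\varphi(z)=\min\{1,(u-|z|^2)_+\}$ has $\zeta=O(f(u))$ and $\int|\nabla\varphi|^2d\gamma=O(uf(u))$. Thus (4.7), used at level $u-1$, gives (iv). The variational formula gives $\lambda\to0$.

Hence $g\to1$ on bounded sets. For fixed $r_0$, it follows that $F(r_0)-o(1)\le\int_0^rgf\le1$ when $r\ge r_0$. Integrate (4.9) over $[0,u]$ and use $\int_{r_0}^u(2rf)^{-1}dr\sim1/(uf(u))$. Letting $r_0\to\infty$ gives (i). Now (ii) follows from (4.9). Finally,

$$1-\int gf=\int_0^u(-g')(1-F)\,dr\le\lambda\int_0^u\frac{F(1-F)}{2rf}\,dr,$$

and the last integrand is bounded. □

The next lemma bounds crossing probabilities from below. Its point is that the direction $a_t$ enters only through a term whose mean is zero on every sphere.

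**Lemma 4.4.** *Let $I=[s_0,s_1]$, $\tau=\inf\{t\in I:R_t\ge u\}$ and $p=P\{\tau\le s_1\}$. With $w(r)=d\,F(r)/(2r)+f(r)$,*

$$p\ge\frac{\lambda|I|}d\Big(\int gf-p\Big)-\lambda\int_I\int_0^uw(r)\,P\{\tau\le t\mid R_t=r\}\,dr\,dt. \tag{4.10}$$

**Proof.** By Itô's formula, $dR_t=(1-X_t^2)dt+2X_tdW_t$. Before time $\tau$, by (4.8), the drift of $g(R_t)$ is

$$(1-X_t^2)g'(R_t)+2X_t^2g''(R_t)=-\frac\lambda dg(R_t)+\Psi_t,$$

where

$$\Psi_t=\Big(g'(R_t)+\frac\lambda dg(R_t)\Big)\Big(1-d\,\frac{X_t^2}{R_t}\Big)1\{R_t<u\}.$$

Rotation invariance of $\gamma$ gives $E\Psi_t=0$. Therefore $E[\Psi_t;\tau>t]=-E[\Psi_t;\tau\le t]$. We also have $g(R_\tau)=0$ and $Eg(R_{s_0})=Eg(R_{s_1})$. Optional stopping now yields

$$p\ge E[g(R_{s_1});\tau\le s_1]=\int_I\Big(\frac\lambda dE[g(R_t);\tau>t]+E[\Psi_t;\tau\le t]\Big)dt.$$

The first expectation in the integral is at least $\int gf-p$. By (4.9), $|\Psi_t|\le\lambda w(R_t)/f(R_t)$, which bounds the second. □

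## 5. Proofs of Theorems 2.1–2.4 and Corollary 3.1

**Proof of Theorem 2.1.** Take $\varphi(z)=\bar g(|z|^2)$ in (4.6). Since $\varphi$ is radial, $\int\nabla\varphi\nabla\varphi^Td\gamma=(2\lambda/d)I_d$. Also, $\operatorname{tr}G_I=|I|$. Hence

$$\mathcal H_I(\varphi)=\kappa_d(u)+\lambda|I|/d,$$

whatever the directions $a_t$ are. The logarithmic Sobolev inequality of Gross (1975) states that $\int\varphi^2\log\varphi^2d\gamma\le2\int|\nabla\varphi|^2d\gamma$ for normalized $\varphi$. So $\kappa_d(u)\le4\lambda$, and $I=[0,L]$ gives (2.4). For later use, we note that every interval $I$ satisfies

$$P\Big\{\sup_IR_t>u\Big\}\le\lambda(|I|/d+4). \tag{5.1}$$

For the converse, let $x_i$ cycle through the coordinate vectors, with $k_0/n\to\pi_0$, $k_1/n\to1-\pi_0$ and $2d\log\{(1-\pi_0)/\pi_0\}=L$. Then $L_n\to L$. By Donsker's theorem, $T_n$ converges in law to $\sup_{\pi_0\le s\le1-\pi_0}|B(s)|^2/\{s(1-s)\}$, where $B$ is a $d$-dimensional Brownian bridge.

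In the time $\log\{s/(1-s)\}$, the normalized bridge is the stationary diffusion with generator $\frac12(\nabla^2-z\cdot\nabla)$, observed for a time $L/d$. Its semigroup, killed on leaving the ball, has norm $e^{-\lambda t}$ in $L^2(\gamma)$. The probability of staying in the ball is therefore at most $e^{-\lambda L/d}$. □

For $0<\theta<1$, call $t$ *$\theta$-good* if $0\le t\le L-L^\theta$ and $\|A(t,t+L^\theta)\|^2\le1/2$. We use the following form of (2.7):

$$\operatorname{Leb}\{t\in[0,L]:t\text{ is not }\theta\text{-good}\}=o(L)\qquad\text{for every }\theta\in(0,1). \tag{5.2}$$

**Lemma 5.1.** *If $L\to\infty$ and (2.6) holds, then (2.7) and (5.2) are equivalent.*

**Proof.** Steps longer than one have total length $o(L)$. Let $t\in(t_{k-1},t_k]$ with $\delta_k\le1$, and let $n$ be large.

If $D_k\le L^{\theta/2}$ and $t\le L-L^\theta$, then $V(t+L^\theta)\ge2V_k\ge2V(t)$, so $t$ is $\theta$-good. Conversely, suppose that $t+1$ is $\theta/2$-good and that $t+1+L^{\theta/2}$ lies in a step of length at most one. Then $D_k\le L^{\theta/2}+2\le L^\theta$. In each direction, the excluded values of $t$ have measure $o(L)$. □

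**Proof of Theorem 2.2.** Write $\ell=\log L$ and $u=u(L,x)\sim2\ell$. By Lemma 4.3(i),

$$L\lambda/d\sim Lf_{d+2}(u)\to e^{-x/2}. \tag{5.3}$$

Hence Theorem 2.1 gives $\liminf P\{T_n\le u\}\ge\exp(-e^{-x/2})$ for every sequence of designs. Steps 1–3 prove the matching upper bound under (2.6) and (5.2). Steps 4 and 5 show that each of these conditions is necessary. In view of Lemma 5.1, this proves the theorem.

*Step 1: crossings in short intervals.* Let $I_j$ be disjoint intervals of length at most $2L^{1/2}$, and let $p_j=P\{\sup_{I_j}R_t\ge u\}$. We claim that

$$\sum_jp_j\ge\frac\lambda d\sum_j|I_j|-o(1). \tag{5.4}$$

By Lemma 4.3, $p_j\le L^{-1/2+o(1)}$ and $\int gf\to1$. It remains to bound the inner integral in (4.10). Since $F(r)\le(2r/d)e^{r/2}f(r)$, we have $w(r)\le2e^{r/2}f(r)$. The range $r\le u/4$ thus contributes at most $2e^{u/8}p_j=o(1)$. On $[u/4,u]$, we have $w\le C/u$. In particular, the inner integral is bounded.

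Fix $\eta\in(0,1/2)$ and choose $\theta>0$ with $\sqrt{3\theta}+\sqrt{1-\eta}<1$. Call $t$ *regular* if $t\ge L^\theta$ and $\|A(t-L^\theta,t)\|\le1/5$. By (4.3), the norm bound holds for large $n$ if the five points $t-iL^{\theta/2}$, $1\le i\le5$, are $\theta/2$-good. So the irregular points have measure $o(L)$.

Let $t\in I_j$ be regular. For $s\in I_j$ with $s\le t$, write

$$Z_s=A(s,t)^TZ_t+N_s.$$

The process $N$ is independent of $Z_t$, and $|N_s|\le|Z_s|+|Z_t|$. Apply Lemma 4.3(iv) at the levels $2\theta u$ and $0.6u$. With probability $1-o(1)$, uniformly in $t$ and $j$,

$$|N_s|\le\sqrt{3\theta u}\ \text{ for }s\ge t-L^\theta,\qquad|N_s|\le0.78\sqrt u\ \text{ for all }s.$$

By independence, this remains true conditionally on $Z_t=z$. If $|z|^2\le(1-\eta)u$, these bounds give $|Z_s|<\sqrt u$ for $s\ge t-L^\theta$, and $|Z_s|\le0.98\sqrt u$ for earlier $s$. Thus $P\{\tau\le t\mid R_t=r\}\to0$ uniformly in $r\le(1-\eta)u$.

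The inner integral in (4.10) is therefore at most $C\eta+o(1)$ at regular points. Since $\lambda L=O(1)$ and $\eta$ is arbitrary, (5.4) follows.

*Step 2: asymptotic independence.* Divide $[0,L]$ into $\lfloor L^{1/2}\rfloor$ equal cells. Split each cell into an initial interval $I_j$ and a final gap of relative length $\eta$. Retain the cell if at least half of its gap consists of $1/4$-good points. By (5.2), the retained cells have total length $L-o(L)$.

The gap of a retained cell contains at least $\eta L^{1/4}/5$ disjoint intervals $[t,t+L^{1/4}]$ with $t$ good. By (4.3), $\|A\|\le1/L$ across this gap for large $n$. For two jointly normal standard vectors with cross-covariance $A$, any square integrable functions of them have correlation at most $\|A\|$ (Kolmogorov and Rozanov (1960)). We apply this and the Markov property at each retained gap to get

$$P\Big\{\sup_{[0,L]}R_t<u\Big\}\le\prod_{j\text{ retained}}(1-p_j)+L^{-1/2}.$$

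Use (5.3) and (5.4), and let $\eta\to0$. This gives

$$\limsup P\Big\{\sup_{[0,L]}R_t<u\Big\}\le\exp(-e^{-x/2}). \tag{5.5}$$

*Step 3: return to discrete time.* Let $\tau$ now be the first time in $[0,L]$ at which $R_t\ge u$. Clearly $P\{\tau=0\}\to0$. Fix $\theta>0$ and call a step *long* if $\delta_k>\theta/\ell$. By Lemma 4.3(iv) and (2.6), the probability that $\tau$ lies in a long step is at most

$$C_\theta\,uf(u)\sum_{\text{long}}\delta_k=o(1).$$

Suppose that $\tau$ lies in any other step, a time $h\le\theta/\ell$ before its end $t_k$. By the strong Markov property, $X_{t_k}=e^{-h/2}X_\tau+(1-e^{-h})^{1/2}\xi$, with $\xi$ conditionally standard normal. For large $n$, we have $hu\le3\theta$, and so

$$R_{t_k}\ge u-3\theta-2\sqrt{3\theta}\,|\xi|.$$

Letting $\theta\to0$, we obtain from (5.5) that $\limsup P\{T_n\le u-\eta\}\le\exp(-e^{-x/2})$ for every $\eta>0$. As $x$ and $\eta$ are arbitrary, (2.5) follows.

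*Step 4: necessity of (2.6).* Suppose that, along a subsequence, the steps longer than $h=\theta/\ell$ have total length at least $cL$. We may take $\theta$ as small as we wish. These steps contain at least $cL/(2h)$ nonoverlapping intervals $J$ of length $h$, each lying within one step. For $J=[s,s+h]$, define $X$ with the direction of that step, and let

$$E_J=\Big\{|R_s-u+2|\le\tfrac12,\quad X_s\ge\tfrac12\sqrt u,\quad|X_{s+h}-X_s|\le\frac1{5\sqrt u}\Big\}.$$

Condition on the path outside the interiors of all the $J$. This determines $T_n$ and the events $E_J$, and it leaves independent bridges on the intervals $J$. The midpoint $X_{s+h/2}$ is conditionally normal, with mean $(X_s+X_{s+h})/\{2\cosh(h/4)\}$ and variance $\tanh(h/4)\sim\theta/(2u)$.

On $E_J$, this mean is at least $X_s-u^{-1/2}$ for large $n$. So, with conditional probability at least some $c_1>0$, we have $X_{s+h/2}\ge X_s+3u^{-1/2}$, which forces $R_{s+h/2}>u$. With $Y=c_1\sum_J1_{E_J}$, it follows that

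$$P\{T_n\le u\}\ge E\Big[e^Y;\ \sup_{[0,L]}R_t\le u\Big]. \tag{5.6}$$

Approximate $\bar g(|z|^2)$ as in Lemma 4.2 by admissible functions $\psi_j$ that are proportional to it on $|z|^2\le u-1$. By Lemma 4.3(ii), the first two requirements in $E_J$ have $P^{\psi_j}$-probability at least $cf(u)$ for large $j$.

Given these, $R_t$ stays in $[u-3,u-1]$ as long as $|X_t-X_s|\le1/(5\sqrt u)$. In that region, the drift $-X/2+2Xg'(R)/g(R)$ of $X$ is at most $C\sqrt u$ in absolute value, with $C$ independent of $\theta$. Over $J$, the drift moves $X$ by at most $C\theta/\sqrt u$, and the Brownian part has variance at most $3\theta/u$. For small $\theta$, the third requirement therefore has conditional probability at least $1/2$. Hence

$$E^{\psi_j}Y\ge cf(u)L/h\ge c_2>0.$$

Apply (4.5), letting $j\to\infty$ and then $m\to\infty$. By (5.6),

$$P\{T_n\le u\}\ge\exp\{c_2-\lambda(L/d+4)\}.$$

In view of (5.3), this contradicts (2.5).

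*Step 5: necessity of (5.2).* Suppose that (5.2) fails for some $\theta\in(0,1)$, and put $v=L^\theta$. Average over the translates of the grid $v\mathbb Z$. Along a subsequence, this gives at least $c_0L/v$ nonoverlapping intervals $J=[s,s+v]$ with $\|A(s,s+v)\|^2>1/2$. The constant $c_0>0$ does not depend on $x$.

For such a $J$, choose a unit vector $b$ for which $b(t)=A(s,t)b$ satisfies $|b(t)|^2>1/2$ on $J$. By (4.2), $(|b(t)|^2)'=-(a_t^Tb(t))^2$. Divide $J$ into $\lceil v^{2/3}\rceil$ equal intervals $I$, and put $e_I=\int_I(a_t^Tb(t))^2dt$. Then $\sum_Ie_I\le1/2$, and $b(t)$ moves by at most $(|I|e_I)^{1/2}/2$ within $I$. Let $b_I$ be the direction of $b(t)$ at the left end of $I$. For large $n$,

$$\sum_{I\subset J}b_I^TG_Ib_I\le\sum_{I\subset J}(4+|I|^2)e_I\le v^{2/3}. \tag{5.7}$$

On $I$, we apply (4.7) to

$$\varphi(z)=g(|z|^2)\chi(b_I^Tz),\qquad\chi(y)=\min\{1,(y_0+1-|y|)_+\},\qquad y_0^2=(1-\theta/4)u.$$

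By Lemma 4.3(iii), both $\zeta$ and $\gamma\{|b_I^Tz|>y_0\}$ are at most $L^{-1+\theta/4+o(1)}$.

The gradient is $\nabla\varphi=2\chi g'z+g\chi'b_I$. Without the factor $\chi$, its first term has energy

$$\int4g'(|z|^2)^2\,z^TG_Iz\,d\gamma=2\lambda|I|/d.$$

For large $n$, the factor $\chi$ vanishes where $u-1\le|z|^2\le u$ and $\omega=z/|z|$ lies in the cap $(b_I^T\omega)^2\ge1-\theta/8$. The integral of $\omega\omega^T$ over this cap is at least $cI_d$. Also, $\int_{u-1}^u4g'^2rf\,dr\ge c\lambda$ by Lemma 4.3. So $\chi$ removes at least a fraction $3c_3$ of the energy, where $c_3>0$ depends only on $d$ and $\theta$. Using $(y+y')^2\le(1+c_3)y^2+(1+c_3^{-1})y'^2$, we obtain

$$P\Big\{\sup_IR_t>u\Big\}\le(1-c_3)\frac{\lambda|I|}d+L^{-1+\theta/4+o(1)}(1+b_I^TG_Ib_I).$$

By (5.7), the last terms, summed over all $I$ and $J$, total at most $L^{-\theta/12+o(1)}$. The rest of $[0,L]$ consists of at most $L/v+1$ intervals, to which we apply (5.1). Along the subsequence,

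$$\limsup P\{T_n>u\}\le(1-c_0c_3)e^{-x/2}.$$

For large $x$, this is less than $1-\exp(-e^{-x/2})$, contradicting (2.5). □

**Proof of Theorem 2.3.** By (2.9), only $O(\ell^q)$ steps are longer than $\theta/\ell$. So (2.10) implies (2.6). It also gives $V(t+3L^\theta)\ge2V(t)$ whenever both sides are defined. Hence (5.2) holds and, for large $n$,

$$\|A(s,t)\|\le1/L\qquad\text{if }t-s\ge L^{1/2}/2. \tag{5.8}$$

Let $\xi_i$ be independent standard normal variables, independent of the errors. For $e=\varepsilon$ or $e=\xi$, put $Y_k(e)=\sum_ic_{k,i}e_i$. Then $T_n=\max_k|Y_k(\varepsilon)|^2$, and Theorem 2.2 applies to $\max_k|Y_k(\xi)|^2$. We compare the two maxima.

Let $m_i=\max_k|c_{k,i}|^2$. By (4.4), $|c_{k,i}|^2$ equals $x_i^T(C_k^{-1}-C_n^{-1})x_i$ for $i\le k$, and $x_i^TV_kx_i$ for $i>k$. For $k_0<i\le k_1$, this gives $m_i\le\max(h_i,\tilde h_i)\le\min(\delta_i,1)$. The other $m_i$ are at most one and have sum at most $2d$. Thus $\sum_im_i^q=O(1)$.

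Choose $a>2\nu/(\nu/2-q)$ and let $\mathcal J=\{i:m_i>\ell^{-a}\}$, so that $|\mathcal J|=O(\ell^{aq})$. Write $Y_k=Y_k'+Y_k''$, where $Y_k''$ collects the terms with $i\in\mathcal J$. Let $i^*$ be the point of $[k_0,k_1]$ nearest to $i$, and set

$$\mathcal K=\{k:|t_k-t_{i^*}|\le L^{1/2}\text{ for some }i\in\mathcal J\}.$$

*Step 1: the influential observations.* We show that, for both choices of $e$,

$$\max_{k\notin\mathcal K}|Y_k''(e)|=o_P(1/\ell),\qquad\max_k|Y_k''(e)|=o_P(\sqrt\ell). \tag{5.9}$$

By (4.4), $c_{k,i}=A(t_j,t_k)c_{j,i}$ if $i\le j\le k$, and $c_{k,i}=A(t_k,t_j)^Tc_{j,i}$ if $k\le j<i$. Take $j=i^*$ or $j=i^*-1$ and use (2.10) and (5.8). We find that $|c_{k,i}|\le1/L$ for $i\in\mathcal J$ and $k\notin\mathcal K$. This proves the first claim.

For the second claim, let $\bar e_i$ be $e_i1\{\sqrt{m_i}|e_i|\le\ell^{1/4}\}$ minus its conditional mean. Then

$$E\sum_i\sqrt{m_i}\,|e_i-\bar e_i|\le C\ell^{(1-\nu)/4}\sum_im_i^{\nu/2}\to0.$$

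By (4.4), the vectors $(b^Tc_{k,i})_{i\in\mathcal J}$ with $|b|=1$ lie in at most $|\mathcal J|+1$ subspaces, each of dimension at most $2d$. In each subspace, they belong to the symmetric convex body $\{w:|w|\le1,\ |w_i|\le\sqrt{m_i}\}$. In its own norm, this body has a $1/2$-net of at most $5^{2d}$ points. The supremum of a linear form over the body is at most twice its maximum over the net.

Freedman's (1975) inequality bounds the two-sided tail at $y$ of a martingale with increments at most $B$ and total conditional variance at most one by $2\exp\{-y^2/(2+2By)\}$. For each net point, it gives

$$P\Big\{\Big|\sum_iw_i\bar e_i\Big|>\ell^{3/8}\Big\}\le2\exp(-c\ell^{1/8}).$$

A union bound completes the proof of (5.9).

*Step 2: the other observations.* We show that, uniformly over index sets $\mathcal S$ and $0\le y\le2\sqrt\ell$,

$$P\Big\{\max_{\mathcal S}|Y_k'(\varepsilon)|\le y\Big\}\le P\Big\{\max_{\mathcal S}|Y_k'(\xi)|\le y+C/\ell\Big\}+o(1), \tag{5.10}$$

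and likewise with $\varepsilon$ and $\xi$ interchanged.

By (4.3), $\sum_i|c_{k,i}-c_{j,i}|^2\le d|t_k-t_j|$. Burkholder's and Minkowski's inequalities give

$$E|Y_k'(e)-Y_j'(e)|^\nu\le C|t_k-t_j|^{\nu/2}.$$

Since $\nu/2>1$, the same bound, with a larger $C$, holds for the maximum over intermediate indices (Móricz (1976), Theorem 1).

Divide $[0,L]$ into cells of length at most $L^{-B}$, using $O(L^{1+B})$ cells, where $B(\nu/2-1)>1$. The probability that $Y'$ oscillates by more than $1/\ell$ in some cell is $O(\ell^\nu L^{1+B-B\nu/2})=o(1)$. We may thus keep one index of $\mathcal S$ per cell. We may also replace the Euclidean norm by the maximum over an $\ell^{-2}$-net of the unit sphere. What remains is a maximum of $L^{O(1)}$ linear forms $l_j(e)$, in each of which the coefficient of $e_i$ is at most $\sqrt{m_i}$ in absolute value.

We now use Lindeberg's method with a smoothed maximum, as in Chatterjee (2005). The function $\ell^{-2}\log\sum_j\exp(\ell^2l_j)$ differs from $\max_jl_j$ by $O(1/\ell)$. Compose it with a smooth step function of width $1/\ell$. The $r$th derivative of the result with respect to $e_i$ is bounded by $C(\ell^2\sqrt{m_i})^r$ for $r\le3$.

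Replace $\varepsilon_n,\varepsilon_{n-1},\dots$ in turn by $\xi_n,\xi_{n-1},\dots$. By (2.8), the Taylor terms of first and second order have equal expectations. The total error is at most

$$C\sum_{i\notin\mathcal J}(\ell^2\sqrt{m_i})^\nu\le C\ell^{2\nu-a(\nu/2-q)}\to0.$$

This proves (5.10) and its reverse.

*Step 3: conclusion.* By Lemma 4.3(iv), $\max_{\mathcal K}|Y_k(\xi)|^2\le1.5\ell$ with probability tending to one. By (5.9) and (5.10), the same is true of $\max_{\mathcal K}|Y_k(\varepsilon)|^2\le1.9\ell$. So $\mathcal K$ can be omitted from both maxima. Outside $\mathcal K$, use the first part of (5.9), then (5.10), and note that $(\sqrt u\pm C/\ell)^2=u+o(1)$. This proves (2.5) for $T_n$.

Finally, Burkholder's inequality for $\sum(\varepsilon_i^2-1)$ gives $\hat\sigma_n^2-1=O_P(n^{2/\nu-1})$. By (2.6), $L\le n$ for large $n$, so $T_n=O_P(\log n)$. Hence $\hat T_n-T_n=o_P(1)$. □

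**Proof of Theorem 2.4.** Write $K=K_n$. Removing the interiors of the steps longer than one leaves at most $K+1$ intervals, of total length at most $K$. By (5.1), under $H_0$,

$$P\{T_n>u\}\le(5K+4)\lambda_d(u).$$

This tends to zero at $u=(2+\eta)\log K$. Under $H_A$, the term $k=k^*$ in (2.1) is noncentral $\chi_d^2$ with noncentrality $\Delta$. This gives (ii).

For (iii), we use the truncated likelihood ratio argument of Dümbgen and Spokoiny (2001). Group consecutive steps into $N\ge\lfloor K/(d\log K+1)\rfloor$ blocks, each of length at least $d\log K$. Let $t_{j(r)}$ be the end of block $r$, and let $A_r$ be the matrix $A$ across that block. By (4.3), $\det A_r\le K^{-d/2}$. So there is a unit vector $b_r$ with $|A_r^Tb_r|\le K^{-1/2}$.

The vectors $w_r=(b_r^Tc_{j(r),i})_{i\le n}$ have unit length. By (4.3), $|w_r^Tw_s|\le K^{-1/2}$ for $r\ne s$. Let $\mu^2=(2-\eta)\log K$. By (4.4), $\mu w_r$ is the mean vector of a model (1.1) with a change at $j(r)$. Under this model, $\sum_ic_{j(r),i}y_i$ has mean $\mu b_r$, so $\Delta=\mu^2$.

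The uniform mixture of these alternatives has likelihood ratio

$$\Lambda=N^{-1}\sum_r\exp(\mu w_r^Ty-\mu^2/2)$$

with respect to the null model with $\beta_i=0$. Let $\Lambda'$ retain the terms with $w_r^Ty\le\mu+\sqrt\mu$. Under the null model, $E\Lambda'\to1=E\Lambda$ and

$$E\Lambda'^2\le\exp(\mu^2K^{-1/2})+N^{-1}\exp(\mu^2/2+\mu^{3/2})\to1.$$

Thus $E|\Lambda-1|\to0$, which proves (iii). Under the mixture, $T_n>(2-2\eta)\log K$ with probability tending to one. The same must then hold under $H_0$, which completes the proof of (i). □

**Proof of Corollary 3.1.** We verify below that $\sum_k(h_k^q+\tilde h_k^q)=O_P(1)$ for $q>1$ close to one. Since $\min(\delta_k,1)\le2(h_k+\tilde h_k)$, this gives (2.9).

We also find positive exponents $\alpha_j,\tilde\alpha_j$ and nonsingular matrices $Q,\tilde Q$ such that, with $b=(\log n)^2$ and probability tending to one, $k_0\le b$, $n-k_1\le b$ and

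$$\begin{aligned}b^{-1}\operatorname{diag}(k^{\alpha_j})&\le QC_kQ^T\le b\operatorname{diag}(k^{\alpha_j}),\\ b^{-1}\operatorname{diag}((n-k)^{\tilde\alpha_j})&\le\tilde Q\tilde C_k\tilde Q^T\le b\operatorname{diag}((n-k)^{\tilde\alpha_j})\end{aligned} \tag{5.11}$$

for $k_0\le k\le k_1$. These bounds imply

$$t_m-t_k=\sum_j\alpha_j\log\frac mk+\sum_j\tilde\alpha_j\log\frac{n-k}{n-m}+O(\log b).$$

Hence $L\sim c_*\log n$ with $c_*=\sum_j(\alpha_j+\tilde\alpha_j)$, and $\max_k\delta_k=O(\log L)$.

If $t_m-t_k$ exceeds a large multiple of $\log b$, then (5.11) gives $C_m\ge2C_k$ or $\tilde C_k\ge2\tilde C_m$. Either relation implies $V_m\ge2V_k$, because $V_k^{-1}=C_nC_k^{-1}C_n-C_n$ and $V_k=\tilde C_k^{-1}-C_n^{-1}$. So (2.10) holds. Theorem 2.3 then applies conditionally on the regressors, on events of probability arbitrarily close to one, and gives the corollary. It remains to check the three cases.

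(a) The ergodic theorem, applied forward from 1 and backward from $n$, gives (5.11) with all exponents equal to one and with a factor $O_P(1)$ in place of $b$. Thus $h_k\le O_P(1)|x_k|^2/k$ and $\tilde h_k\le O_P(1)|x_k|^2/(n-k+1)$, uniformly in $k$. The moment assumption gives the leverage bound.

(b) Take $\alpha_j=2\rho_j+1$. The normalized matrix $C_k$ is nonsingular for $k\ge d$, and it converges to the Gram matrix of the functions $s^{\rho_j}$ in $L^2(0,1)$. This gives the first line of (5.11), with a constant in place of $b$, and $h_k=O(1/k)$.

The Wronskian of these functions does not vanish at $s=1$. Their span therefore has a basis

$$p_j(s)=(1-s)^{j-1}+O(|1-s|^d)\quad(s\to1),\qquad j=1,\dots,d.$$

Use the regressors $n^{j-1}p_j(i/n)$ and the exponents $\tilde\alpha_j=2j-1$. For $d\le n-k\le cn$, the normalized matrix $\tilde C_k$ differs by $O(c)$ from that of the polynomials $(n-i)^{j-1}$, which is uniformly positive definite. For small $c$, this gives the second line of (5.11) in that range, again with a constant factor. For $n-k>cn$, use monotonicity in $k$ and $\sum_ip_j(i/n)^2=O(n)$.

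It follows that $\tilde h_k=O(1/(n-k+1))$ for $k\ge n/2$. For $k<n/2$, we have $\tilde C_{k-1}\ge cC_n$, so $\tilde h_k=O(h_k)$.

(c) Take the exponents $1,3,\dots,2p+1,2H_1+1,\dots,2H_r+1$, and let $\Gamma_k$ be the normalized matrix $C_k$. It is almost surely nonsingular for $k\ge d$, and its entries have bounded moments of all orders.

Its determinant is the product of the normalized squared distances of each design column from the span of the preceding ones. For the polynomial columns, these distances have positive limits. The covariance matrix of $(B_j(i))_{i\le k}$, divided by $k^{2H_j+1}$, has eigenvalues converging to those of the covariance operator of $B_j$ on $[0,1]$. Infinitely many of the latter are positive. By eigenvalue interlacing, for any fixed $N$ and all large $k$, the corresponding normalized squared distance is stochastically larger than $c_N\chi_N^2$, conditionally on the preceding columns.

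Taking $N$ large shows that $E\|\Gamma_k^{-1}\|^4$ is bounded for large $k$. A union bound over dyadic $k$ and the monotonicity of $C_k$ give the first line of (5.11). The Cauchy–Schwarz inequality gives $Eh_k^q=O(k^{-q})$.

Finally, replace $i^j$ by $(n+1-i)^j$ and $B_j(i)$ by $B_j(i)-B_j(n+1)$. This is a nonsingular linear change of regressors, since an intercept is present. Read backward, the new design has the law of the original one. The same bounds therefore hold for $\tilde C_k$ and $\tilde h_k$, with $\tilde\alpha_j=\alpha_j$. □

## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Adv. Neural Inf. Process. Syst.* **24**.

Albin, J.M.P. and Jarušková, D. (2003). On a test statistic for linear trend. *Extremes* **6** 247–258.

Andrews, D.W.K. (1993). Tests for parameter instability and structural change with unknown change point. *Econometrica* **61** 821–856.

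Aue, A., Horváth, L. and Hušková, M. (2012). Segmenting mean-nonstationary time series via trending regressions. *J. Econometrics* **168** 367–381.

Aue, A., Horváth, L., Hušková, M. and Kokoszka, P. (2008). Testing for changes in polynomial regression. *Bernoulli* **14** 637–660.

Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

Csörgő, M. and Horváth, L. (1997). *Limit Theorems in Change-Point Analysis*. Chichester: Wiley.

Darling, D.A. and Erdős, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* **23** 143–155.

DeLong, D.M. (1981). Crossing probabilities for a square root boundary by a Bessel process. *Comm. Statist. Theory Methods* **10** 2197–2213.

Donsker, M.D. and Varadhan, S.R.S. (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* **28** 1–47.

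Dümbgen, L. and Spokoiny, V.G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* **29** 124–152.

Freedman, D.A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

Gross, L. (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.* **97** 1061–1083.

Hansen, B.E. (2000). Testing for structural change in conditional models. *J. Econometrics* **97** 93–115.

Horváth, L. (1995). Detecting changes in linear regressions. *Statistics* **26** 189–208.

Kim, H.-J. and Siegmund, D. (1989). The likelihood ratio test for a change-point in simple linear regression. *Biometrika* **76** 409–423.

Kolmogorov, A.N. and Rozanov, Yu.A. (1960). On strong mixing conditions for stationary Gaussian processes. *Theory Probab. Appl.* **5** 204–208.

Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* **35** 299–314.

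Quandt, R.E. (1960). Tests of the hypothesis that a linear regression system obeys two separate regimes. *J. Amer. Statist. Assoc.* **55** 324–330.

Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. *Ann. Statist.* **51** 1586–1610.

Whitehouse, J., Wu, Z.S. and Ramdas, A. (2023). Time-uniform self-normalized concentration for vector-valued processes. arXiv:2310.09100.

Worsley, K.J. (1983). Testing for a two-phase multiple regression. *Technometrics* **25** 35–42.

Yao, Y.-C. and Davis, R.A. (1986). The asymptotic behavior of the likelihood ratio statistic for testing a shift in mean in a sequence of independent normal variates. *Sankhyā Ser. A* **48** 339–353.
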